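\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\def\C{\mathbf C}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\P{\mathbf P}
\def\cO{\mathscr O}
\def\cF{\mathscr F}
\def\cG{\mathscr G}
\def\cH{\mathscr H}
\def\cI{\mathscr I}
\def\cL{\mathscr L}
\def\cM{\mathscr M}
\def\cN{\mathscr N}
\def\cR{\mathscr R}
\def\cS{\mathscr S}
\def\cT{\mathscr T}
\def\cV{\mathscr V}
\def\cHom{\mathscr H\!om}
\def\hA{\widehat A}
\def\hB{\widehat B}
\def\lra{\longrightarrow}

\title{On coverings of abelian varieties in arbitrary characteristic}
\author{Claude}
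\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A covering $f:Y\to X$ of degree $d$ of a smooth projective variety defines a vector bundle $E_f$ of rank $d-1$ on $X$. Debarre proved that $E_f$ is ample when $X$ is a simple complex abelian variety and $f$ factors through no nontrivial isogeny. We treat all abelian varieties, in all characteristics. The bundle $E_f$ is always nef. When $d$ is prime to the characteristic $p$, and more generally when all but finitely many fibers contain a point of multiplicity prime to $p$, it is ample if and only if every nontrivial intermediate covering has an ample branch divisor. Without this hypothesis, the criterion fails for separable coverings of every abelian variety of dimension at least $2$ in characteristic $p$. Over $\C$, we also show that the ampleness of $E_f$ implies a Barth--Lefschetz theorem for homotopy groups and integral cohomology, which answers a question of Debarre on Picard groups.
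\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is either $\C$ or an algebraically closed field of characteristic $p>0$. Varieties are integral and of positive dimension. By a \emph{covering} of a smooth projective variety $X$, we mean a finite surjective morphism $f:Y\to X$, where the variety $Y$ has rational singularities if $k=\C$, and $F$-rational singularities if $p>0$ (see \S\,\ref{cartier}); any smooth $Y$ is allowed. Such a morphism is flat. If $d$ is its degree, $E_f=(f_*\cO_Y/\cO_X)^\vee$ is a vector bundle of rank $d-1$, and duality gives an exact sequence
\begin{equation}\label{seq}
0\lra E_f\otimes\omega_X\lra f_*\omega_Y\lra\omega_X\lra0,
\end{equation}
which splits when $d$ is invertible in $k$.

Debarre proved in \cite{De} that $E_f$ is ample when $X$ is a simple complex abelian variety, $Y$ is smooth, and $f$ does not factor through a nontrivial isogeny. We determine what happens for an arbitrary abelian variety in arbitrary characteristic. An \emph{intermediate covering} of $f$ is a finite morphism $X'\to X$, with $X'$ a normal variety, through which $f$ factors. Let $W_f$ be the set of points $x\in X$ such that the multiplicity of \emph{every} point of the fiber $f^{-1}(x)$ is zero in $k$. It is the zero set of the ideal $\Tr_{Y/X}(f_*\cO_Y)$. It is therefore closed, it is empty when $d$ is invertible in $k$, and it is equal to $X$ exactly when $f$ is inseparable.

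\begin{theo}\label{A}
Let $X$ be an abelian variety and let $f:Y\to X$ be a covering.

{\rm a)} The vector bundle $E_f$ is nef.

{\rm b)} Assume that $W_f$ is finite, for instance that $\deg(f)$ is invertible in $k$. Then $E_f$ is ample if and only if the following condition holds:
\begin{itemize}
\item[(R)] every intermediate covering of degree $>1$ has an ample branch divisor.
\end{itemize}
In particular, if $X$ is simple and $W_f$ is finite, $E_f$ is ample if and only if $f$ factors through no nontrivial isogeny.
\end{theo}

Wild ramification is permitted in b). Theorem \ref{sep} is a more precise statement, and Theorem \ref{main} deals with varieties that are finite over an abelian variety; it contains the general form \cite[Theorem 4.1]{De} of Debarre's result. The hypothesis on $W_f$ cannot be removed.

\begin{theo}\label{B}
Let $X$ be an abelian variety of dimension at least $2$ in characteristic $p>0$. There is a separable covering $f:Y\to X$, with $Y$ smooth, which satisfies {\rm(R)} and for which $E_f$ is not ample.
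\end{theo}

Thus Debarre's theorem, taken literally, is false in every positive characteristic. When $X$ is a surface, the set $W_f$ in Theorem \ref{B} has dimension one, so the bound on its dimension in Theorem \ref{A} is optimal.

Over $\C$, the nefness of $E_f$ for smooth $Y$ is due to Peternell and Sommese (see \cite[Example 6.3.59]{Laz}), and an ampleness criterion for Galois coverings was given in \cite[Theorem 6.7]{AKP}. Part b) is then a rather short consequence of the Chen--Jiang decomposition (\cite{CJ}, \cite{PPS}) and of the ampleness of $M$-regular sheaves (\cite{De}). The analogous problem for complex rational homogeneous spaces is solved in \cite{DF}. In positive characteristic, coverings of curves are studied in \cite{BP}. In higher dimensions, generic vanishing fails (\cite{HK}, \cite{Fi}), and the arguments used over $\C$ do not apply.

Lazarsfeld showed that when $k=\C$ and $E_f$ is ample, $f$ induces isomorphisms on complex cohomology in low degrees (\cite[Theorem 7.1.16]{Laz}); for $X=\P^n$, he obtained the corresponding result for homotopy groups (\cite{La}). We prove the stronger form for any $X$.

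\begin{theo}\label{C}
Let $f:Y\to X$ be a covering of degree $d\ge2$ between smooth complex projective varieties of dimension $n$, and assume that $E_f$ is ample. The maps
$$\pi_i(Y)\lra\pi_i(X)\qquad\text{and}\qquad H^i(X,\Z)\lra H^i(Y,\Z)$$
are bijective for $i\le n-d+1$. For $i=n-d+2$, the first is surjective and the second is injective. If $d\le n-1$, the map $\Pic(X)\to\Pic(Y)$ is bijective.
\end{theo}

For simple abelian varieties, the bijectivity on $H^2(-,\Z)$ and on $\Pic$ for $d\le n-1$ was predicted in the introduction of \cite{De}. By Theorem \ref{A}, it holds for every smooth covering of degree at most $n-1$ of a complex abelian variety which satisfies (R).

In characteristic $p$, our proof of Theorem \ref{A} uses the Cartier operator on $f_*\omega_Y$. For each abelian subvariety $B$, this operator preserves the largest subsheaf of $f_*\omega_Y$ which is positive on the curves that generate $B$ (\S\,\ref{ample}). The generic vanishing theorem ``up to nilpotence'' of Hacon and Patakfalvi \cite{HP} shows that on the quotient, a power of the operator factors through a $B$-invariant sheaf (\S\,\ref{cartier}). This produces an intermediate covering with $B$-invariant branch locus (\S\,\ref{themain}). No linearity of cohomology support loci is needed, so supersingular abelian varieties cause no difficulty. Theorems \ref{B} and \ref{C} are proved in \S\,\ref{wild} and \S\,\ref{top}.

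\section{Ample sheaves}\label{ample}

A coherent sheaf $\cF$ is ample, or nef, if the line bundle $\cO_{\P(\cF)}(1)$ is. Quotients and finite pull-backs of ample sheaves are ample (\cite[\S\,2]{De}). In characteristic $p$, we write $F$ for the absolute Frobenius morphism.

Let $A$ be an abelian variety and set $\hA=\Pic^0(A)$. We denote by $P_\xi$ the line bundle associated with $\xi\in\hA$, and by $t_a$ the translation by $a\in A$. For a coherent sheaf $\cF$ on $A$, we consider the closed set
$$V^0(\cF)=\{\xi\in\hA\mid H^0(A,\cF\otimes P_\xi)\ne0\}.$$

Let $B$ be an abelian subvariety of $A$. A coherent sheaf $\cT$, defined on $A$ or on a locally closed subvariety stable under translation by $B$, is \emph{$B$-invariant} if $t_b^*\cT\simeq\cT$ for all $b\in B(k)$. This property is preserved by direct sums, tensor products, duals and $F^*$. An $A$-invariant sheaf on $A$ is called \emph{homogeneous}. It is locally free, and it is an iterated extension of line bundles $P_\xi$ (\cite[Theorem 4.17]{Mu1}). Hence a nonzero section of a homogeneous bundle vanishes nowhere and, as one sees by taking exterior powers, a morphism between homogeneous bundles has constant rank. The direct image of a homogeneous bundle by an isogeny or by $F$ is homogeneous.

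By a \emph{curve on $A$}, we mean a nonconstant morphism $\gamma:C\to A$ from a smooth connected projective curve. It \emph{generates} $B$ if $B$ is the smallest abelian subvariety with a translate containing $\gamma(C)$. If $B\ne0$, there is a curve generating $B$ through any point of $A$. We introduce two classes of coherent sheaves $\cF$ on $A$.
\begin{itemize}
\item $\cF$ is \emph{$\Pic^0$-filtered} if it has a finite filtration whose graded pieces are quotients of line bundles $P_\xi$.
\item For $B\ne0$, $\cF$ is \emph{$B$-positive} if, for any curve $\gamma:C\to A$ that generates $B$ and any line bundle $Q$ of degree $\le0$ on $C$, every morphism $\gamma^*\cF\to Q$ is zero.
\end{itemize}

\begin{lemm}\label{stab}
Each of these classes is stable under quotients, under extensions and, in characteristic $p$, under $F_*$.
\end{lemm}

\begin{proof}
The assertions on quotients and extensions are clear. Since $F_*$ is exact and $F_*P_\xi$ is homogeneous, $F_*$ preserves $\Pic^0$-filtered sheaves.

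Let $G$ be the Frobenius kernel of $A$ and let $\sigma:G\times A\to A$ be the addition map. By base change, $F^*F_*\cF\simeq \mathrm{pr}_{2*}\sigma^*\cF$. Filtering the local Artin ring $\cO_G$ by ideals with successive quotients $k$, we see that $F^*F_*\cF$ is an iterated extension of copies of $\cF$. It is therefore $B$-positive if $\cF$ is. A nonzero map $\gamma^*F_*\cF\to Q$ pulls back, by the Frobenius morphism of $C$, to a nonzero map $\gamma^*F^*F_*\cF\to Q^{p}$. Hence $F_*\cF$ is $B$-positive as well.
\end{proof}

It follows that any coherent sheaf has a largest subsheaf in each of these classes, and that the quotient by this subsheaf has no nonzero subsheaf in the same class.

\begin{lemm}\label{nakai}
A $\Pic^0$-filtered sheaf $\cF$ is nef. It is ample if and only if it is $B$-positive for every nonzero abelian subvariety $B$ of $A$.
\end{lemm}

\begin{proof}
Let $\pi:\P(\cF)\to A$ be the projection, set $L=\cO_{\P(\cF)}(1)$, and let $V\subset\P(\cF)$ be a subvariety of dimension $m>0$. Let $\cF_j$ be the first step of the filtration for which $\pi^*\cF_j\to L|_V$ is nonzero. This map factors through $\pi^*(\cF_j/\cF_{j-1})$, hence gives a nonzero map $\pi^*P_\xi|_V\to L|_V$ for some $\xi$. So $L|_V$ is numerically equivalent to an effective Cartier divisor $D$, possibly zero. The case $m=1$ shows that $L$ is nef.

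If $\cF$ is $B$-positive for all $B$, the $\pi$-ample line bundle $L$ has positive degree on every curve. Then $D\ne0$, and $L^m\cdot V=L^{m-1}\cdot D>0$ by induction on $m$. By the Nakai--Moishezon criterion, $L$ is ample. The converse is clear.
\end{proof}

The next lemma is a variant of the principle, due to Debarre \cite[Corollary 3.2]{De} and extended by Pareschi \cite{Pa}, that a sheaf generated by a moving family of line bundles $P_\xi^\vee$ is positive.

\begin{lemm}\label{family}
Let $\cH$ be a coherent sheaf on $A$ with no nonzero $B$-positive subsheaf. The image of $V^0(\cH)$ by the restriction map $\hA\to\hB$ is finite.
\end{lemm}

\begin{proof}
Let $V$ be an irreducible component of $V^0(\cH)$, with generic point $\eta$ and function field $K$. There is a nonzero map $u:P_\eta^\vee\to\cH_K$ on $A_K$. Let $\cN\subset\cH$ be the smallest subsheaf such that $u$ factors through $\cN_K$. On an affine open subset of $A$, it is generated by the coefficients, with respect to a basis of $K$ over $k$, of the sections of the image of $u$.

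The sheaf $\cN$ is nonzero, hence not $B$-positive: there are a curve $\gamma:C\to A$ generating $B$, a line bundle $Q$ of degree $\le0$ on $C$, and a nonzero map $\cN\to\gamma_*Q$. By minimality of $\cN$, the map $u$ does not factor through the kernel of $\cN_K\to(\gamma_*Q)_K$. We obtain a nonzero map $\gamma_K^*P_\eta^\vee\to Q_K$, which is an isomorphism for degree reasons. Therefore $\gamma^*:\hA\to\Pic^0(C)$ is constant on $V$. This map is the composition of $\hA\to\hB$ with the dual of the surjection $J(C)\to B$, and this dual has finite kernel. So $V$ has finite image in $\hB$.
\end{proof}

\section{Cartier modules}\label{cartier}

In this section, the characteristic is $p>0$. A \emph{Cartier module} is a coherent sheaf $\cM$ with a morphism $\kappa:F_*\cM\to\cM$ (\cite{BB}); we write $\kappa^e:F^e_*\cM\to\cM$ for the iterates. Finite direct images of Cartier modules are Cartier modules.

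The canonical sheaf of a normal variety $Y$ is a Cartier module, $\kappa$ being the dual of the Frobenius map $\cO_Y\to F_*\cO_Y$. The variety $Y$ is \emph{$F$-rational} if it is Cohen--Macaulay and $\omega_Y$ has no Cartier submodule other than $0$ and $\omega_Y$ (see \cite{Sm}); smooth varieties have this property. In that case $\kappa$ is surjective and, for any nonzero ideal sheaf $\cI\subset\cO_Y$,
\begin{equation}\label{test}
\omega_Y=\sum_{e\ge0}\kappa^e\bigl(F^e_*(\cI\omega_Y)\bigr).
\end{equation}
The sequence (\ref{seq}) is a sequence of Cartier modules.

The following proposition is our main tool. The claim made in its proof is essentially the theorem of Hacon and Patakfalvi \cite[Corollary 3.1.4]{HP} (see also \cite{Ba}), and we reproduce their argument in the form we need.

\begin{prop}\label{factor}
Let $(\cH,\kappa)$ be a Cartier module on an abelian variety $A$.

{\rm a)} If $V^0(\cH)$ is empty, $\kappa^e=0$ for some $e>0$.

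{\rm b)} Let $B\subset A$ be an abelian subvariety such that $V^0(\cH)$ has finite image in $\hB$. There are an integer $e>0$ and a $B$-invariant coherent sheaf $\cT$ on $A$ such that $\kappa^e$ factors as $F^e_*\cH\to\cT\to\cH$.
\end{prop}

\begin{proof}
Set $q=\dim(A)$. Let $R\hat\cS$ and $R\cS$ be the Fourier--Mukai functors on $A$ and $\hA$, and put
$$\Phi(\cF)=R\cHom(R\hat\cS(\cF),\cO_{\hA}).$$
By \cite{Mu2} (see also \cite{Sc}), $\Phi$ is an anti-equivalence $D^b(A)\to D^b(\hA)$, whose inverse $\widehat\Phi$ is given by the same formula with $A$ and $\hA$ exchanged. These functors exchange translations with tensor products by elements of $\Pic^0$. They take sheaves to complexes with cohomology in degrees $[-q,0]$. By base change, the support of $H^0(\Phi(\cF))$ is $V^0(\cF)$.

\smallskip
\emph{Claim. Let $\cF$ be a coherent sheaf. For $e\gg0$ and any $u:F^e_*\cH\to\cF$, the map $\Phi(u):\Phi(\cF)\to\Phi(F^e_*\cH)$ is zero on the cohomology sheaves of negative degree.}

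\smallskip
Choose an ample line bundle $L$ on $\hA$ such that all the sheaves $H^i(\Phi(\cF))\otimes L$ are globally generated and have no higher cohomology. Their global sections then lift to the hypercohomology groups $\mathbf H^i(\hA,\Phi(\cF)\otimes L)$. It is therefore enough to show that $\mathbf H^i(\hA,\Phi(F^e_*\cH)\otimes L)=0$ for $i<0$ and $e\gg0$.

The sheaf $N=R^q\cS(L^\vee)$ is a vector bundle on $A$, and there is an isogeny $\varphi:\hA\to A$ such that $\varphi^*N$ is a direct sum of copies of $L$ (\cite[Proposition 3.11]{Mu2}). By Serre duality and the projection formula,
$$\mathbf H^i(\hA,\Phi(F^e_*\cH)\otimes L)=\Ext^i(R\hat\cS(F^e_*\cH),L)\simeq H^{-i}(A,F^e_*\cH\otimes N)^\vee .$$
So we must show that $\cH_e=\cH\otimes F^{e*}N$ has no higher cohomology. The sheaf $\varphi^*(\cH_e\otimes P_\xi)$ is a direct sum of copies of $\varphi^*\cH\otimes L^{p^e}\otimes\varphi^*P_\xi$. By Fujita's vanishing theorem, we have, for $e\gg0$,
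$$H^j(A,\cH_e\otimes P_\xi\otimes\varphi_*\cO_{\hA})=0\qquad\text{for all }j>0\text{ and all }\xi\in\hA.$$
Assume that $H^j(A,\cH_e\otimes P_\xi)\ne0$ for some $\xi$ and some $j>0$, and take $j$ maximal. Since $\varphi_*\cO_{\hA}$ is homogeneous, it has a quotient $P_{\xi_0}$ whose kernel is an iterated extension of elements of $\Pic^0(A)$. By maximality of $j$, the group $H^j(A,\cH_e\otimes P_{\xi-\xi_0}\otimes\varphi_*\cO_{\hA})$ surjects onto $H^j(A,\cH_e\otimes P_\xi)$. This contradiction proves the claim.

\smallskip
Applying the claim repeatedly, we find integers $0=e_0<e_1<\dots<e_q=e$ such that, with $K_j=\Phi(F_*^{e_j}\cH)$, each map $K_j\to K_{j+1}$ induced by $\kappa$ vanishes on the cohomology sheaves of negative degree. By induction on $j$, the composition $\tau_{<0}K_0\to K_j$ factors through $\tau_{<-j}K_j$. For $j=q$, it is therefore zero. Hence $\Phi(\kappa^e):K_0\to K_q$ factors through the sheaf $\cG=H^0(K_0)$, whose support is $V^0(\cH)$. This proves a).

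In general, $\kappa^e$ factors through the complex $\widehat\Phi(\cG)$. This complex lies in degrees $\le0$, so that the map $\widehat\Phi(\cG)\to\cH$ factors through $\cT=H^0(\widehat\Phi(\cG))$. Under the hypothesis of b), $\cG$ is a module on the inverse image in $\hA$ of a finite subscheme of $\hB$. For $b\in B(k)$, the line bundle $P_b$ on $\hA$ is a pull-back from $\hB$, hence is trivial on this inverse image. Thus $\cG\otimes P_b\simeq\cG$ for all $b\in B(k)$, and $\cT$ is $B$-invariant.
\end{proof}

\begin{coro}\label{filt}
Let $\cM$ be a Cartier module on $A$ and let $\cM'$ be its largest $\Pic^0$-filtered subsheaf. Then $\cM'$ is a Cartier submodule, and a power of $\kappa$ vanishes on $\cM/\cM'$. In particular, if $\kappa$ is surjective, $\cM$ is $\Pic^0$-filtered.
\end{coro}

\begin{proof}
By Lemma \ref{stab}, $\kappa(F_*\cM')$ is $\Pic^0$-filtered, hence contained in $\cM'$. The quotient $\cM/\cM'$ has no nonzero $\Pic^0$-filtered subsheaf, so $V^0(\cM/\cM')$ is empty, and Proposition \ref{factor}.a) applies.
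\end{proof}

For the same reason, the largest $B$-positive subsheaf of a Cartier module is a Cartier submodule.

\section{The main theorem}\label{themain}

Let $g:Y\to A$ be a finite morphism from a variety with rational, or $F$-rational, singularities to an abelian variety. Let $Z$ be its image and let $Z^\circ$ be the smooth locus of $Z$. Let $B$ be a nonzero abelian subvariety such that $Z+B=Z$. We say that a field $K$, with $k(Z)\subset K\subset k(Y)$, is \emph{unramified along $B$} if the normalization of $Z$ in $K$ is \'etale over a dense open subset of $Z$ stable under translation by $B$.

For a coherent $\cO_Z$-module $\cF$, we set $D(\cF)=\cHom(\cF|_{Z^\circ},\omega_{Z^\circ})$. If $\cF$ is $B$-invariant, so is $D(\cF)$. By duality, $D(g_*\omega_Y)=g_*\cO_Y|_{Z^\circ}$. For a quotient $\cH$ of $g_*\omega_Y$, we may thus regard the local sections of $D(\cH)$ as elements of $k(Y)$.

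The next lemma holds in any characteristic. For curves, a similar use of the subalgebra generated by a flat subsheaf is made in \cite{BP}.

\begin{lemm}\label{etale}
Let $\cT$ be a $B$-invariant sheaf on $Z^\circ$ and let $v:\cT\to g_*\cO_Y|_{Z^\circ}$ be a morphism. Assume that the field $K$ generated over $k(Z)$ by the image of $v$ is separable over $k(Z)$. Then $K$ is unramified along $B$.
\end{lemm}

\begin{proof}
Let $\cR\subset g_*\cO_Y|_{Z^\circ}$ be the subalgebra generated by the image of $v$. It is torsion-free of rank $r=[K:k(Z)]$, and it is a quotient of the $B$-invariant sheaf $\cT'=\bigoplus_{j=0}^m\cT^{\otimes j}$ for $m\gg0$. We work on the dense open set where $\cT'$ is locally free, which is stable under $B$. The trace form of $K$ over $k(Z)$ is nondegenerate and induces an injection $\cR\to\cR^\vee$. Consider the composition
$$\beta:\cT'\twoheadrightarrow\cR\hookrightarrow\cR^\vee\hookrightarrow\cT'^\vee.$$
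It has generic rank $r$. On each orbit of $B$, it restricts to a morphism of homogeneous bundles, which has constant rank. The dense open set $U$ where $\beta$ has rank $r$ is therefore stable under $B$. On $U$, the sheaf $\cR$ is isomorphic to the image of $\beta$, hence is locally free, and $\cR\to\cR^\vee$ has rank $r$ at every point. So $\cR$ is \'etale over $U$, and it is the normalization of $\cO_U$ in $K$.
\end{proof}

\begin{prop}\label{key}
Assume $p>0$. Let $B\subset A$ be any nonzero abelian subvariety, and let $\cH$ be a nonzero quotient Cartier module of $g_*\omega_Y$ with no nonzero $B$-positive subsheaf. Then $\Supp(\cH)=Z$ and $Z+B=Z$. Moreover, there are an integer $m$ and a subfield of $k(Y)$ unramified along $B$ which contains $s^{p^m}$ for every local section $s$ of $D(\cH)$.
\end{prop}

\begin{proof}
If $\cH$ were annihilated by a nonzero ideal of $\cO_Z$, it would be zero by (\ref{test}). Hence its support is $Z$.

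By Lemma \ref{family} and Proposition \ref{factor}.b), the surjective map $\kappa^e$ factors, for some $e$, as $F^e_*\cH\to\cT\to\cH$, where $\cT$ is $B$-invariant. The image of $F^e_*\cH$ in $\cT$ has support $Z$, so the generic point of $Z$ is an associated point of $\cT$. The group $B(k)$ permutes the finitely many associated points of $\cT$ and, being divisible, fixes each of them. Hence $Z+B=Z$, and we may replace $\cT$ with $\cT\otimes\cO_Z$.

Set $\cS=D(\cH)\subset g_*\cO_Y|_{Z^\circ}$. The functor $D$ commutes with $F_*$, and the dual of $\kappa^e$ is the map $\cS\to F^e_*\cS$ given by $s\mapsto s^{p^e}$. This map therefore factors through $D(\cT)$. Choose $e'$ such that all $p^{e'}$-th powers in $k(Y)$ are separable over $k(Z)$, and put $m=e+e'$. The composition $D(\cT)\to F^e_*\cS\to F^m_*\cS$ has an adjoint
$$v:F^{m*}D(\cT)\lra\cS.$$
The source of $v$ is $B$-invariant. Its image is generated by $p^{e'}$-th powers, and it contains $s^{p^m}$ for every section $s$ of $\cS$. We conclude with Lemma \ref{etale}.
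\end{proof}

\begin{theo}\label{main}
Let $X$ be a smooth projective variety with a finite morphism $\alpha:X\to A$ to an abelian variety, set $Z=\alpha(X)$, and let $f:Y\to X$ be a covering whose degree $d$ is invertible in $k$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] the sheaf $\alpha_*(E_f\otimes\omega_X)$ is ample;
\item[(ii)] for every nonzero abelian subvariety $B\subset A$ such that $Z+B=Z$, every subfield of $k(Y)$ unramified along $B$ is contained in $k(X)$.
\end{itemize}
They imply that $E_f\otimes\omega_X$ is ample. The implication {\rm(i)}$\Rightarrow${\rm(ii)} holds without any hypothesis on $d$.
\end{theo}

\begin{proof}
Set $g=\alpha\circ f$ and $\cM=\alpha_*(E_f\otimes\omega_X)$. Since $E_f\otimes\omega_X$ is a quotient of $\alpha^*\cM$, it is ample if $\cM$ is.

\smallskip
(i)$\Rightarrow$(ii). Let $K\not\subset k(X)$ be unramified along $B$, and let $h:Z'\to Z$ be the normalization of $Z$ in $K$. It is \'etale over a dense open set $U\subset Z^\circ$ stable under $B$. Over $U$, the morphism $\alpha$ is flat, the sheaf $\cV=g_*\cO_Y/\alpha_*\cO_X$ is locally free, and $\cM=\cHom(\cV,\omega_U)$. The map $h_*\cO_{Z'}\to\cV$ is nonzero at some point $z\in U$. Choose a curve $\gamma:C\to z+B$ through $z$ over which $h$ becomes a trivial covering. Then $\gamma^*\cV$ has a nonzero section, so there is a nonzero map $\gamma^*\cM\to\gamma^*\omega_U$. The restriction of $\omega_U$ to $z+B$ is homogeneous, so $\gamma^*\omega_U$ has degree $0$, and $\cM$ is not ample.

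\smallskip
(ii)$\Rightarrow$(i). Dualizing the decomposition $f_*\cO_Y=\cO_X\oplus\Ker(\Tr_{Y/X})$, we see that $\cM$ is a direct summand of $g_*\omega_Y$, and that the sections of $D(\cM)$ have trace zero in $k(X)$. Since $d$ is invertible, no nonzero section of $D(\cM)$ lies in $k(X)$. Assume that $\cM$ is not ample.

Suppose first $p>0$. The trace commutes with $p$-th powers, hence $\cM$ is a direct summand of $g_*\omega_Y$ as a Cartier module, and $\kappa$ is surjective on $\cM$. By Corollary \ref{filt} and Lemma \ref{nakai}, $\cM$ fails to be $B$-positive for some $B$. The quotient $\cH$ of $\cM$ by its largest $B$-positive subsheaf satisfies the hypotheses of Proposition \ref{key}. So $Z+B=Z$, and the sheaf $D(\cH)\subset D(\cM)$ has a nonzero local section $s$. By that proposition and (ii), some power $s^{p^m}$ lies in $k(X)$. As $f$ is separable, $s$ lies in $k(X)$, a contradiction.

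Suppose now $k=\C$. Since $Y$ has rational singularities, $g_*\omega_Y$ is the direct image of the canonical bundle of a desingularization of $Y$. The theorem of Chen and Jiang (\cite{CJ}; \cite[Theorem A]{PPS}) gives a decomposition
\begin{equation}\label{cj}
g_*\omega_Y\simeq\bigoplus_j P_{\xi_j}\otimes q_j^*\cF_j,
\end{equation}
where $q_j:A\to A_j$ is a surjective homomorphism with connected fibers and $\cF_j$ is an $M$-regular sheaf on $A_j$. An $M$-regular sheaf is a quotient of a finite direct sum of elements of $\Pic^0$ (\cite[Proposition 2.13]{PP}), and it is ample (\cite[Corollary 3.2]{De}). In particular, $\cM$ is $\Pic^0$-filtered and, by Lemma \ref{nakai}, one of its indecomposable summands, say $\cH$, is not ample. By the Krull--Schmidt theorem, $\cH$ is a direct summand of a term of (\ref{cj}), and $B=\Ker(q_j)$ is nonzero for this term. This term is $B$-invariant. The divisible group $B(\C)$ permutes the finitely many isomorphism classes of its indecomposable summands, hence $\cH$ is $B$-invariant. The support of $\cH$ is $Z$, because $g_*\omega_Y$ is a torsion-free $\cO_Z$-module. So $Z+B=Z$. By Lemma \ref{etale} and (ii), the sections of the nonzero sheaf $D(\cH)\subset D(\cM)$ lie in $k(X)$. This is again a contradiction.
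\end{proof}

\begin{coro}
Keep the hypotheses of the theorem and assume that $A$ is simple. The vector bundle $E_f\otimes\omega_X$ is ample if $\alpha$ is not surjective, or if $f$ factors through no nontrivial connected abelian \'etale covering of $X$.
\end{coro}

\begin{proof}
Condition (ii) is empty if $Z\ne A$. If $Z=A$, a field $K$ unramified along $A$ is the function field of an \'etale isogeny $A'\to A$, by the Serre--Lang theorem. The morphism $f$ factors through a connected component of $X\times_AA'$, which is an abelian \'etale covering of $X$. If this covering is trivial, $K$ is contained in $k(X)$.
\end{proof}

We now take $X=A$ and drop the hypothesis on the degree. The following result implies Theorem \ref{A}, since $f$ is separable as soon as $W_f$ is finite.

\begin{theo}\label{sep}
Let $X$ be an abelian variety and let $f:Y\to X$ be a covering.

{\rm a)} The bundle $E_f$ is $\Pic^0$-filtered. Hence it is nef, and it is ample as soon as its restriction to every curve is ample.

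{\rm b)} If $f$ is separable, $E_f$ is ample if and only if {\rm(R)} holds and $E_f|_{W_f}$ is ample.
\end{theo}

\begin{proof}
Set $\cM=f_*\omega_Y$ and regard $E=E_f$ as the kernel of $\cM\to\omega_X$.

\smallskip
a) Over $\C$, this follows from (\ref{cj}). Assume $p>0$ and let $E'$ be the largest $\Pic^0$-filtered subsheaf of the Cartier module $E$. By Corollary \ref{filt}, $\kappa^e$ vanishes on $E/E'$ for some $e$. The surjection $\kappa^e:F^e_*(\cM/E')\to\cM/E'$ therefore induces a surjection $F^e_*\omega_X\to\cM/E'$ that lifts $\kappa^e:F^e_*\omega_X\to\omega_X$. The kernel of the latter map is homogeneous and surjects onto $E/E'$. Thus $E/E'$ is $\Pic^0$-filtered, and so is $E$. The rest follows from Lemma \ref{nakai}.

\smallskip
b) The branch locus of an intermediate covering is a divisor, by purity. An effective divisor on $X$ fails to be ample if and only if it is invariant under a nonzero abelian subvariety $B$ (\cite[\S\,6]{Mum}). Moreover, a divisor contained in a proper closed subset stable under $B$ is itself invariant under $B$. Hence (R) is equivalent to condition (ii) of Theorem \ref{main} for $\alpha=\mathrm{Id}_X$. This settles the case $k=\C$, and proves in all cases that the conditions are necessary.

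Assume that $p>0$ and that (R) holds. Fix a nonzero abelian subvariety $B$, and let $\cM^+$ be the largest $B$-positive subsheaf of $\cM$. The map $\cM^+\to\omega_X$ is zero on every curve that generates $B$, and these curves cover $X$. Hence $\cM^+\subset E$. We apply Proposition \ref{key} to $\cH=\cM/\cM^+$. By (R) and the separability of $f$, the sections of $D(\cH)$ lie in $k(X)$. So $\cH$ has rank one, and there is a nonzero ideal $\cI\subset\cO_X$ such that $\cI E\subset\cM^+$.

We claim that $E/\cM^+$ is supported on $W_f$. Let $x\notin W_f$, and let $y\in f^{-1}(x)$ be a point whose multiplicity $d_1$ is prime to $p$. There is an \'etale neighborhood $U$ of $x$ such that $Y\times_XU$ has an open and closed subset $Y_1$ of degree $d_1$ over $U$. The map $\frac1{d_1}\Tr_{Y_1/U}$ defines a retraction $(f_*\cO_Y)_U\to\cO_U$ that commutes with $p$-th powers. Dually, we obtain a retraction of Cartier modules $\rho:\cM_U\to E_U$. The equality (\ref{test}) is preserved by \'etale base change, and applying $\rho$ to it gives
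$$E_U=\sum_{e\ge0}\kappa^e\bigl(F^e_*(\cI E_U)\bigr)\subset\cM^+_U.$$
This proves the claim.

Let now $\gamma:C\to X$ be a curve that generates $B$, and let $\gamma^*E\to Q$ be a nonzero map to a line bundle of degree $\le0$. It vanishes on $\gamma^*\cM^+$, hence factors through $\gamma^*(E/\cM^+)$, and this forces $\gamma(C)\subset W_f$. If $E|_{W_f}$ is ample, there is no such map. Then $E$ is $B$-positive for every $B$, and it is ample by a) and Lemma \ref{nakai}.
\end{proof}

\begin{rema}
If $W_f$ is finite and $f$ has no intermediate covering of degree strictly between $1$ and $d$, for instance if $d$ is prime, $E_f$ is ample exactly when the branch divisor of $f$ is. This fails in general. If $p\ne2$ and $f$ is the product of two smooth double coverings $Y_i\to X_i$ with ample branch divisors, its branch divisor is ample, but $E_f$ has a direct summand pulled back from $X_1$.
\end{rema}

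\section{A wild covering}\label{wild}

We prove Theorem \ref{B}. Let $X$ be an abelian variety of dimension $n\ge2$ in characteristic $p>0$. We construct a covering of $X$ which factors through an inseparable isogeny over a divisor, although it is separable. It is obtained as a complete intersection in a variety fibered over $X$, as in the method of Kresch and Vistoli \cite{KV}.

\subsection*{The isogeny}
Let $h:X'\to X$ be an isogeny with kernel $\alpha_p$ or $\mu_p$. It is a homeomorphism of degree $p$, and $\cO_X$ is the kernel of an invariant vector field $\partial$ on $X'$ such that $\partial^p=\lambda\partial$, with $\lambda\in\{0,1\}$. The differential of $h$ has rank $n-1$. Choose a smooth connected curve $C\subset X$ which is transverse to $h$ at some point. The scheme $X'_C=h^{-1}(C)$ is irreducible, flat over $C$ and generically smooth, hence integral. Choose an ample line bundle $L$ on $X$ and a nonzero section $s$ of $L$ that vanishes on $C$.

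\subsection*{A quotient by a vector field}
On $V_0=\cO_X\oplus L$, define $\theta:V_0\to V_0\otimes L$ by $\theta(a,b)=(b,\lambda sb)$. We have $\theta^2=\lambda s\theta$, hence $\theta^p=\lambda s^{p-1}\theta$. Let $\Pi\to X$ be the bundle of lines in $V_0^{\oplus(n+1)}$. Its fibers have dimension $m=2n+1$. The map $\theta$ induces an $\cO_X$-linear derivation $\tilde\theta$ of $\cO_\Pi$ with values in $L$, and $\tilde\theta^p=\lambda s^{p-1}\tilde\theta$. It vanishes only at the eigenlines of $\theta$. Since $\theta$ is nowhere scalar on $V_0$, the eigenspaces have dimension $n+1$, and the zero set $\Sigma$ of $\tilde\theta$ has dimension at most $2n<m$.

On the smooth projective variety $\Pi'=X'\times_X\Pi$, consider
$$\delta=s\partial+\tilde\theta.$$
After a local trivialization of $L$ on $X$, it is an $\cO_X$-linear vector field, and it vanishes only over $\Sigma$. Its two summands commute, hence
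$$\delta^p=\lambda s^p\partial+\lambda s^{p-1}\tilde\theta=\lambda s^{p-1}\delta.$$
The sheaf $\Ker(\delta)\subset\cO_{\Pi'}$ is the structure sheaf of a projective variety $T$ over $X$, and $\Pi'\to T$ is a finite universal homeomorphism. Let $T^\circ\subset T$ be the complement of the image of $\Sigma$. Near a point over $T^\circ$, choose a function $t$ such that $\delta t$ is a unit. The vector field $\delta'=(\delta t)^{-1}\delta$ satisfies $\delta't=1$ and, by Hochschild's formula, $\delta'^p=0$. Therefore
\begin{equation}\label{local}
\cO_{\Pi'}=\bigoplus_{i=0}^{p-1}\cO_T\,t^i,\qquad\delta'=\partial/\partial t
\end{equation}
(\cite[Theorems 25.5 and 27.3]{Ma}). We draw three consequences.
\begin{itemize}
\item[(1)] $T^\circ$ is smooth, since $\Pi'$ is smooth and faithfully flat over it.
\item[(2)] The morphism $T\to X$ is generically smooth. Indeed, $\delta$ is nonzero on $k(X')$, so the map $k(T)\otimes_{k(X)}k(X')\to k(\Pi')$ is surjective, hence bijective by a count of dimensions; and $k(\Pi')$ is purely transcendental over $k(X')$.
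\item[(3)] The morphism $T^\circ\times_XC\to C$ factors through $X'_C$. Indeed, (\ref{local}) shows that, over $T^\circ$, the formation of $\Ker(\delta)$ commutes with restriction to $C$; and $\delta$ kills $\cO_{X'_C}$, because $s$ vanishes on $C$.
\end{itemize}

\subsection*{The covering}
Embed $T$ in a projective space, and let $Y$ be its intersection with $m$ general hypersurfaces of degree $n$. We have $\dim(Y)=n$ and, as $\dim(\Sigma)<m$, the variety $Y$ is contained in $T^\circ$. By (1) and Bertini's theorems, it is smooth and connected.

The morphism $f:Y\to X$ is finite. To see this, note that the fibers of $T\to X$ have dimension $m$, and that a variety of positive dimension imposes at least $n+1$ conditions on the hypersurfaces of degree $n$ that contain it. Since $\dim(X)=n$, a general hypersurface contains no positive-dimensional component of any fiber, and the same holds for each of the successive intersections. By (2), $Y$ meets a general fiber of $T\to X$ transversely at a point where this morphism is smooth, so $f$ is separable.

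Let us check (R). Otherwise, some intermediate covering $X''\to X$ of degree $>1$ is \'etale over a translate $x+B$ of a nonzero abelian subvariety. It becomes trivial over a connected finite \'etale covering $B'$ of $x+B$, hence $Y\times_XB'$ is disconnected. On the other hand, $T\times_XB'$ is homeomorphic to $\Pi\times_XB'$, hence is irreducible of dimension $m+\dim(B)>m$. It is finite over $T$, and $Y\times_XB'$ is the inverse image of a linear space of codimension $m$ in a Veronese embedding of $T$. Such an inverse image is connected (\cite[Th\'eor\`eme 7.1]{Jo}), a contradiction.

Finally, by (3), the morphism $f^{-1}(C)\to C$ factors through a morphism $f^{-1}(C)\to X'_C$, which is surjective. Since $X'_C$ is integral, we obtain an injection
$$(h_*\cO_{X'}/\cO_X)|_C\hookrightarrow(f_*\cO_Y/\cO_X)|_C=E_f^\vee|_C.$$
The bundle $h_*\cO_{X'}$ is homogeneous, so the left side has rank $p-1$ and degree $0$. Hence $E_f|_C$ is not ample. This proves Theorem \ref{B}.\qed

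\section{The topology of coverings}\label{top}

In this section, $k=\C$. Local systems are local systems of abelian groups, not necessarily of finite type. The following lemma is Sommese's Lefschetz theorem (\cite{So}; \cite[Theorem 7.1.1]{Laz}), with its usual proof, in the generality we need.

\begin{lemm}\label{som}
Let $V$ be a projective local complete intersection scheme of pure dimension $n$, and let $S\subset V$ be the zero set of a section of an ample vector bundle $E$ of rank $r$. Then $H^i(V,S;\cL)=0$ for all $i\le n-r$ and all local systems $\cL$ on $V$.
\end{lemm}

\begin{proof}
Let $H\subset\P(E)$ be the zero set of the corresponding section of $\cO_{\P(E)}(1)$. It is the support of a hyperplane section in some projective embedding, and $\P(E)$ is a local complete intersection of pure dimension $n+r-1$. By the Lefschetz theorem for local complete intersections (\cite[Part II, \S\,1.2]{GM}; \cite[Theorem 9.1]{FL}), the pair $(\P(E),H)$ is $(n+r-2)$-connected. Since $\P(E)\setminus H\to V\setminus S$ is a bundle with fiber $\C^{r-1}$, we get
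$$H^i(V,S;\cL)=H^i_c(V\setminus S,\cL)\simeq H_c^{i+2r-2}(\P(E)\setminus H,\cL)=0$$
for $i+2r-2\le n+r-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Set $c=n-d+1$; we may assume $c\ge0$. The plan is to apply the lemma to all the fiber powers of $Y$ over $X$, and then to use descent.

For $j\ge0$, let $f_j:Y_j\to X$ be the fiber product of $j+1$ copies of $Y$ over $X$. The morphism $f$ is finite, flat and a local complete intersection morphism, hence so is $f_j$. Thus $Y_j$ is a local complete intersection of pure dimension $n$, and $f_j^*E_f$ is ample.

The decomposition $f_*\cO_Y=\cO_X\oplus E_f^\vee$ embeds $Y$ in the total space of $E_f$. In other words, it defines a section $\sigma$ of $f^*E_f$ which separates the points of each fiber. The zero set of the section $\sigma(y_j)-\sigma(y_{j-1})$ of $f_j^*E_f$ is the partial diagonal $\{y_j=y_{j-1}\}$, which we identify with $Y_{j-1}$. By Lemma \ref{som},
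\begin{equation}\label{van}
H^i(Y_j,Y_{j-1};\cL)=0\qquad\text{for } i\le c \text{ and every local system }\cL\text{ on }Y_j.
\end{equation}

\emph{Cohomology.} Let $\cL$ be a local system on $X$ and let $i\le c$. The restriction map $H^i(Y_j,f_j^*\cL)\to H^i(Y_{j-1},f_{j-1}^*\cL)$ is injective by (\ref{van}). It is surjective, because $Y_{j-1}$ is a retract of $Y_j$ over $X$. So restriction to the small diagonal identifies $H^i(Y_j,f_j^*\cL)$ with $H^i(Y,f^*\cL)$, and under these identifications all the projections $Y_{j+1}\to Y_j$ induce the identity.

The complex
$$0\lra\cL\lra f_{0*}f_0^*\cL\lra f_{1*}f_1^*\cL\lra\cdots,$$
whose differentials are the alternating sums of the pull-backs by the projections, is exact: its stalk at $x$ is the augmented cochain complex of the simplex with vertex set $f^{-1}(x)$. It yields a spectral sequence
$$E_1^{j,i}=H^i(Y_j,f_j^*\cL)\Longrightarrow H^{i+j}(X,\cL).$$
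For $i\le c$, we have just shown that $E_2^{0,i}=H^i(Y,f^*\cL)$ and that $E_2^{j,i}=0$ for $j>0$. Consequently,
\begin{equation}\label{coh}
H^i(X,\cL)\to H^i(Y,f^*\cL)\ \text{ is bijective for $i\le c$ and injective for $i=c+1$.}
\end{equation}
Taking $\cL=\Z$ gives the assertion on cohomology. If $d\le n-1$, we have $c\ge2$. The maps $H^i(X,\cO_X)\to H^i(Y,\cO_Y)$ are then bijective for $i\le2$ by Hodge theory, and the exponential sequence shows that $\Pic(X)\to\Pic(Y)$ is bijective.

\smallskip
\emph{Fundamental groups.} A map of connected complexes which induces a bijection on $H^0$ for all local systems is surjective on $\pi_1$: consider the module of $\Z$-valued functions on the set of cosets of the image. By (\ref{coh}), the map $\pi_1(Y)\to\pi_1(X)$ is thus surjective. This completes the proof when $c=0$.

Assume $c\ge1$. By (\ref{van}) and the same argument, $Y_1$ and $Y_2$ are connected, and the diagonal $Y\to Y_1$ is surjective on $\pi_1$. Let $\widetilde Y\to Y$ be the universal covering. Its two pull-backs to $Y_1$ agree on the diagonal, and this identification extends uniquely to an isomorphism on $Y_1$. The cocycle condition holds on the small diagonal of $Y_2$, hence everywhere, since $Y_2$ is connected.

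This descent datum is effective. Indeed, any $x\in X$ has a connected open neighborhood $U$ such that $f^{-1}(U)$ is a disjoint union of open neighborhoods $U_y$ of the points $y\in f^{-1}(x)$, over which $\widetilde Y$ is trivial. Since $f_1$ is open and proper, each connected component of $U_y\times_UU_{y'}$ surjects onto $U$, hence contains $(y,y')$. These sets are therefore connected, and the descent datum is constant over $U$. So $\widetilde Y$ is the pull-back of a covering space of $X$, and $\pi_1(Y)\to\pi_1(X)$ is injective.

\smallskip
\emph{Higher homotopy groups.} Still assuming $c\ge1$, set $\pi=\pi_1(X)=\pi_1(Y)$. Replace $X$ with the mapping cylinder of $f$, and let $\widetilde X$ be its universal covering. For the local system $\cL=\mathrm{Hom}(\Z[\pi],\Q/\Z)$, the group $H^i(X,Y;\cL)$ is the Pontryagin dual of $H_i(\widetilde X,\widetilde Y;\Z)$. By (\ref{coh}), these groups vanish for $i\le c+1$. The relative Hurewicz theorem then gives $\pi_i(X,Y)=0$ for $i\le c+1$.
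\end{proof}

\begin{rema}
The bound $d\le n-1$ for Picard groups is sharp, as a variant of the last example of \cite{De} shows. Let $L$ be a very ample line bundle on an abelian variety $X$ of dimension $n\ge2$, and let $Y$ be a general member of $|\cO_{\P^1}(n)\boxtimes L|$ on $\P^1\times X$. Since $n+1$ general sections of $L$ have no common zero, $f:Y\to X$ is a covering of degree $n$, and $E_f\simeq L^{\oplus(n-1)}$ is ample. The map $H^2(\P^1\times X,\Z)\to H^2(Y,\Z)$ is injective by the Lefschetz theorem, so the pull-back of $\cO_{\P^1}(1)$ to $Y$ does not come from $X$.
\end{rema}

\end{document}
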